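\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Hu{\mathcal{H}}
\def\T{\mathcal{T}}
\def\F{\mathbf{F}}
\def\tpi{2{\rm i}\pi}
\def\res{\mathop{\rm res}}
\def\fd{\hfill$\square$\medskip}
\begin{document}
\title{\emph{WDVV solutions on Hurwitz spaces of arbitrary genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, in flat coordinates, the prepotential of the Frobenius structure that a normalized holomorphic differential induces on the Hurwitz space $\Hu_g(n_0,\dots,n_m)$, for every genus $g\geq1$ and every ramification profile. In genus one we obtain a short closed formula, free of the recursively defined quantities that occur in Rejeb's expression. In higher genus we obtain a convergent expansion near nodal coverings. Each coefficient is an explicit finite sum over trees, built from the Jacobi function $\theta_1$ and from numbers of planar maps. We also treat the other primary differentials, and we prove that for $g\geq 2$ the series is not D-finite, so that no formula of the genus one type can replace it.

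\bigskip\noindent MSC (2020) primary: 53D45; secondary: 14H70, 05A15.
\end{abstract}

\tableofcontents

\section{Introduction}
The Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations for a function $F(T^1,\dots,T^N)$ read
\begin{equation}\label{WDVV}
F_A\,\eta^{-1}F_B=F_B\,\eta^{-1}F_A,\qquad A,B=1,\dots,N.
\end{equation}
Here $F_A$ is the Hessian matrix of $\partial F/\partial T^A$, and $\eta$ is a constant invertible matrix proportional to one of the $F_A$. Dubrovin \cite{Dub} attached a solution $\F_\phi$, the prepotential, to each Hurwitz space $\Hu_g(n_0,\dots,n_m)$ and each primary differential $\phi$. Our subject is the problem of writing $\F_\phi$ as a function of its variables $T^A$, the flat coordinates.

We first recall what is known. For genus zero we refer to the structure theorems of Proserpio and Strachan \cite{PS} and of Proserpio and van Gemst \cite{PvG}, in which the prepotential splits into contributions of single poles and of pairs of poles. In genus one, with $\phi$ holomorphic, low-dimensional cases were computed by Dubrovin \cite{Dub} and Bertola \cite{Ber}. Rejeb treated simple poles in \cite{R23} and all profiles in \cite[Theorem 4.1]{R24}. The latter expression contains Taylor coefficients of $\phi$ that are not flat coordinates and must be eliminated by a recursion.

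In any genus, $\F_\phi$ can be written through periods and residues on the covering curve \cite{Dub,Kri,R23}, and its higher derivatives are given by topological recursion on that curve \cite{DNOPS}. For $g\geq2$, however, the curve is itself an unknown function of the flat coordinates, and we know of no earlier expression for $\F_\phi$ in these coordinates.

Our main result, Theorem \ref{main}, extends \cite[Theorem 4.1]{R24} to all genera. For a normalized holomorphic differential it states that
$$
\F_\phi=\F_0+\sum_{k=1}^{g-1}\Big(\nu_k\int_{q_k}^{p_k}\lambda_0(z)\,dz+\frac12\nu_k^2\log\nu_k\Big)+\T .
$$
Here $\F_0$ is the genus one prepotential, for which Theorem \ref{genus1} gives a closed formula, and $\lambda_0$ is the genus one superpotential. The $k$-th additional handle carries two flat coordinates $r_k,\nu_k$, and the points $p_k,q_k$ solve $p_k-q_k=r_k$, $\lambda_0(p_k)=\lambda_0(q_k)$. Finally $\T$ is the convergent power series (\ref{tree}) in the $\nu_k$.

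The same formula holds over a rational curve when $\phi$ is of the third kind or has a single double pole. Corollary \ref{others} deduces an expansion for every other primary differential, with coefficients in parametric form. Theorem \ref{nogo} shows that an infinite series is unavoidable, in the sense that $\T$ is not D-finite.

The prepotential depends on a canonical basis of cycles. For $g\geq2$ we use bases in which $a_1,\dots,a_{g-1}$ are vanishing cycles of a nodal covering, and the series converges for small $\nu_k$. Since the Hurwitz space is connected, such a basis can be transported to every covering, and the series determines $\F_\phi$ there by analytic continuation. We do not treat other bases.

The method borrows from matrix models. The planar loop equation goes back to Tutte and to Br\'ezin, Itzykson, Parisi and Zuber \cite{Tut62,BIPZ}. Planar diagrams are used to expand free energies near degenerate curves in \cite{DGKV}, and generalized WDVV equations for such free energies appear in \cite{CMMV}. Trees of planar maps describe double-trace models, see \cite{Bor}. The gluing of a cut to its translate, and the elliptic parametrization used in Section \ref{sec-nogo}, come from the model of Hoppe and of Kazakov, Kostov and Nekrasov \cite{Hop,KKN}. What we add is a model whose planar limit is Dubrovin's prepotential, and the proof of this identity.

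Section 2 gathers the facts we need about Hurwitz spaces and planar maps. Section 3 deals with genus one. Section 4 constructs the covering with given flat coordinates. Section 5 contains the main result and its consequences, and Section 6 the proof that the series is not D-finite.

\section{Preliminaries}
\subsection{Frobenius structures on Hurwitz spaces}
Put $\ell_j=n_j+1$ and assume $\sum_j\ell_j\geq2$. A point of $\Hu_g=\Hu_g(n_0,\dots,n_m)$ is a compact Riemann surface $C$ of genus $g$ with a meromorphic function $\lambda$. This function has poles $\infty^0,\dots,\infty^m$ of orders $\ell_0,\dots,\ell_m$, and $N=2g+2m+\sum_j n_j$ simple critical points $P_i$ with distinct finite values $\lambda_i$. The $\lambda_i$ are local coordinates on $\Hu_g$. For a differential $\omega$, we write $\omega(P_i)$ for the value of $\omega/d\sqrt{\lambda-\lambda_i}$ at $P_i$.

A \emph{marking} consists of canonical cycles $a_k,b_k$ avoiding the poles, non-crossing paths from $\infty^0$ to the other poles avoiding these cycles, and a branch of the local parameter $\xi=\lambda^{-1/\ell_j}$ at each $\infty^j$. Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic differentials. Let $W(P,Q)$ be the symmetric bidifferential with zero $a$-periods whose only pole is a double pole of biresidue $1$ on the diagonal. It satisfies $\oint_{b_k}W=\tpi\,\omega_k$. Consider the operations
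$$
\mathbf x^j_\alpha(\omega)=\frac1\alpha\res_{\infty^j}\xi^{-\alpha}\omega,\quad
\mathbf s^j(\omega)={\rm p.v.}\!\int_{\infty^0}^{\infty^j}\!\omega,\quad
\mathbf r_k(\omega)=\oint_{b_k}\omega,\quad
\boldsymbol\nu_k(\omega)=\frac1{\tpi}\oint_{a_k}\lambda\omega ,
$$
where $1\le\alpha\le\ell_j$, and p.v.\ discards $\log\xi$ and the negative powers of $\xi$. Omitting $\mathbf x^0_{\ell_0}$ and $\mathbf s^0$ leaves $N$ operations $\mathbf T^A$. Their \emph{degrees} $d_A$ are $\alpha/\ell_j$, $0$, $0$ and $1$, respectively. A \emph{primary differential} of degree $d=d_A$ is a nonzero constant multiple $\phi$ of $\mathbf T^A(W)$.

We use the following results of \cite[Lecture 5]{Dub} and \cite{R23}; see also \cite[Section 2.3]{R24}. On the open set where all $\phi(P_i)\neq0$, the tensors
\begin{equation}\label{tensors}
\eta=\frac12\sum_i\phi(P_i)^2d\lambda_i^2,\qquad \mathbf c=\frac12\sum_i\phi(P_i)^2d\lambda_i^3,\qquad E=\sum_i\lambda_i\partial_{\lambda_i}
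\end{equation}
define a Frobenius structure. The functions $T^A=\mathbf T^A(\phi)$, denoted $x_\alpha(j),s^j,r_k,\nu_k$, are flat coordinates. With $x_0(j)=s^j$, the nonzero entries of the metric are
$$
\eta\big(\partial_{x_\alpha(j)},\partial_{x_{\ell_j-\alpha}(j)}\big)=\ell_j,\qquad \eta(\partial_{r_k},\partial_{\nu_k})=1 .
$$
The prepotential is defined by $\partial_A\partial_B\partial_C\F_\phi=\mathbf c(\partial_A,\partial_B,\partial_C)$ and solves (\ref{WDVV}). We write $\equiv$ for equality up to a polynomial of degree at most two in the flat coordinates. Put $\mathbf T_A=\sum_B\eta_{AB}\mathbf T^B$ and $\phi_A=\mathbf T_A(W)$. Then
\begin{equation}\label{hessian}
\partial_A\lambda_i=\frac{\phi_A(P_i)}{\phi(P_i)},\qquad \partial_A\partial_B\F_\phi=\mathbf T_A(\phi_B)+{\rm const}.
\end{equation}
Moreover $E(T^A)=(d+d_A)T^A+{\rm const}$, where the constant vanishes unless $\phi$ is of the third kind and $T^A$ is some $s^j$. Rejeb's formula \cite{R23} states that
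\begin{equation}\label{rejeb}
\F_\phi\equiv\frac1{2(1+d)}\sum_{A,B}\frac{E(T^A)E(T^B)}{2+d-d_A}\,\mathbf T_A(\phi_B).
\end{equation}

\subsection{Three basic cases}
Three primary differentials have no zeros in the lowest genus $g_0$ in which they exist. To each we attach an odd function $\vartheta$, and we put $\psi=\log\vartheta$.
\begin{center}
\begin{tabular}{llcl}
case & $\phi$ & $g_0$ & $\vartheta(v)$\\ \hline
elliptic & $\omega_g$ (holomorphic) & $1$ & $\theta_1(v|\tau)/\theta_1'(0|\tau)$\\
trigonometric & $\mathbf s^j(W)$ (third kind) & $0$ & $2\sinh(v/2)$\\
rational & $\mathbf x_1^j(W)$ (one double pole) & $0$ & $v$
\end{tabular}
\end{center}
In the elliptic case we write $\tau=r_g$ and $u=\tpi\,\nu_g$. In terms of the Eisenstein series $G_{2k}$ and the Weierstrass function $\wp$ of the lattice $\Z+\tau\Z$, we then have
\begin{equation}\label{psi}
\begin{gathered}
\psi(v)=\log v-\sum_{k\geq1}\frac{G_{2k}}{2k}v^{2k},\qquad \psi''=-\wp-G_2,\\
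\psi'(v+1)=\psi'(v),\qquad\psi'(v+\tau)=\psi'(v)-\tpi .
\end{gathered}
\end{equation}
In all three cases and in any genus, the $a$-periods of $\phi$ are constant. Near $\infty^j$ the Abelian integral $z=\int\phi$, normalized by $s^0=0$, has the form
\begin{equation}\label{zexp}
z=(\text{a fixed multiple of $\xi^{-1}$ or $\log\xi$})+s^j+\sum_{\alpha\geq1}x_\alpha(j)\xi^\alpha .
\end{equation}
The residue theorem for $\lambda\phi$ gives $\sum_j\ell_jx_{\ell_j}(j)=0$. Thus all coefficients with $\alpha\le\ell_j$ are linear in the flat coordinates.

The next relation is standard in Whitham theory \cite{Kri}. We prove it in our normalization.

\begin{Lemma}\label{gradient}
In the three basic cases, $\partial_{\nu_k}\F_\phi-\oint_{b_k}\lambda\phi$ is an affine function of the flat coordinates.
\end{Lemma}
\emph{Proof:} Let $f=\partial_A\partial_Bz$, the derivatives being taken at fixed $\lambda$. The periods of $z$ are affine in the flat coordinates, so $f$ is single-valued. Hence $\partial_A\partial_B\oint\lambda\phi=-\oint f\,d\lambda$ along any cycle, and $f\,d\lambda$ has zero $a$-periods. By (\ref{zexp}), $f=O(\xi^{\ell_j+1})$, so $f\,d\lambda$ is holomorphic at $\infty^j$. Differentiating the expansion of $z$ in powers of $x=\sqrt{\lambda-\lambda_i}$ gives
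$$
-f\,d\lambda=\Big(\tfrac12\phi(P_i)\,\partial_A\lambda_i\,\partial_B\lambda_i\;x^{-2}+O(1)\Big)dx\quad\text{near }P_i .
$$
Therefore $-f\,d\lambda=\frac12\sum_i\phi(P_i)\partial_A\lambda_i\partial_B\lambda_iW(P_i,\cdot)$. By (\ref{hessian}), $\tpi\,\omega_k(P_i)=\phi(P_i)\partial_{\nu_k}\lambda_i$. So the $b_k$-period of $-f\,d\lambda$ is $\mathbf c(\partial_A,\partial_B,\partial_{\nu_k})$. \fd

\subsection{Planar maps}
Let $M(\alpha_1,\dots,\alpha_n)$ be the number of connected maps on the oriented sphere having $n$ numbered vertices, of degrees $\alpha_1,\dots,\alpha_n$, and a marked half-edge at each vertex. By convention $M(0)=1$, and $M=0$ if $n\geq2$ and some $\alpha_i=0$. Tutte \cite{Tut62} proved that
$$
M(2\beta_1,\dots,2\beta_n)=\frac{(e-1)!}{(e-n+2)!}\prod_i\frac{(2\beta_i)!}{\beta_i!\,(\beta_i-1)!},\qquad e=\sum_i\beta_i,\quad\beta_i\geq1 .
$$
Formulas for odd degrees are found in \cite{Tut62,BGM}. Giving each face the weight $\nu$, put
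\begin{equation}\label{Mnu}
M_\nu(\alpha_1,\dots,\alpha_n)=M(\alpha_1,\dots,\alpha_n)\,\nu^{\,2-n+\frac12\sum\alpha_i}.
\end{equation}
The exponent is a positive integer whenever $M\neq0$. For a sequence $\gamma=(\gamma_\alpha)_{\alpha\geq0}$ define
$$
\mathcal F(\nu,\gamma)=\sum_{n\geq1}\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n}M_\nu(\alpha_1,\dots,\alpha_n)\gamma_{\alpha_1}\cdots\gamma_{\alpha_n},\qquad\mu_\alpha=\frac{\partial\mathcal F}{\partial\gamma_\alpha},
$$
so that $\mu_0=\nu$, and
$$
U(w)=-\frac{w^2}2+\sum_{\alpha\geq0}\gamma_\alpha w^\alpha,\qquad R(w)=\sum_{\alpha\geq0}\frac{\mu_\alpha}{w^{\alpha+1}},\qquad Y=U'+2R .
$$
The following lemma is a local form of the classical one-cut solution \cite{BIPZ}.

\begin{Lemma}\label{onecut}
There is an absolute constant $\delta_0\in(0,\frac1{24}]$ with the following property. Let $\rho>0$ and $\delta<\delta_0\rho^2$. Suppose that $|\nu|\le\delta$ and $\alpha|\gamma_\alpha|\le\delta\rho^{-\alpha}$ for all $\alpha$.
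\begin{description}
\item[i)] The series $\mathcal F$ and $\mu_\alpha$ converge absolutely, and $|\mu_\alpha|\le2|\nu|(12\delta)^{\alpha/2}$. The function $R$ is holomorphic for $|w|>\rho/4$.
\item[ii)] $Y^2$ extends holomorphically to $|w|<\rho$. It has exactly two zeros $e_1,e_2$ in $|w|\le3\rho/4$. They lie in $|w|<\rho/2$ and are distinct if $\nu\ne0$.
\item[iii)] If $\nu\neq0$, then modulo $\tpi\,\nu\Z$,
\begin{equation}\label{I}
U(w)+2\nu\log w-2\sum_{\alpha\geq1}\frac{\mu_\alpha}{\alpha w^\alpha}-\int_{e_1}^wY\,dw=\nu\log\nu-\nu+\partial_\nu\mathcal F .
\end{equation}
\end{description}
\end{Lemma}
\emph{Proof:} \textbf{i)} The series $\mu_\alpha$ is a sum over rooted planar maps whose root vertex has degree $\alpha$. Each face has weight $\nu$, and each other vertex, of degree $\beta$, has weight $\beta\gamma_\beta$. By Euler's formula, a map with $e$ edges has weight at most $|\nu|\delta^e\rho^{\alpha-2e}$ in modulus. There are at most $12^e$ rooted planar maps with $e$ edges \cite{Tut63}. Summing over $e\geq\alpha/2$ gives the bound. The series $\mathcal F$ is dominated by $\sum_\alpha|\gamma_\alpha|\,\mu_\alpha(|\nu|,|\gamma|)$.

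\textbf{ii)} Contracting the root edge, which splits the sphere if that edge is a loop, gives Tutte's equation
$$
\mu_{\alpha+1}=\sum_{\beta+\beta'=\alpha-1}\mu_\beta\mu_{\beta'}+\sum_{\beta\geq1}\beta\gamma_\beta\,\mu_{\alpha+\beta-1},\qquad\alpha\geq0 .
$$
It says that $R^2+U'R$, and hence $Y^2$, contains no negative power of $w$. For $\rho/2\le|w|\le3\rho/4$ we have $|Y+w|=O(\delta/\rho)$ with an absolute constant, so Rouch\'e's theorem locates the zeros. If $e_1=e_2$, then $Y$ extends holomorphically to $|w|<3\rho/4$, and $4{\rm i}\pi\nu=\oint Y\,dw=0$.

\textbf{iii)} The left side of (\ref{I}) does not depend on $w$; call it $I$. Put
$$
S=\sqrt{(w-e_1)(w-e_2)}\sim w,\qquad w=\frac{e_1+e_2}2+\frac{e_1-e_2}4(\sigma+\sigma^{-1}),\quad|\sigma|>1,
$$
so that $dw/S=d\sigma/\sigma$. Let $\partial$ be $\partial_\nu$ or $\partial_{\gamma_\alpha}$. The function $S\,\partial Y=\frac S{2Y}\partial(Y^2)$ is holomorphic for $|w|<3\rho/4$. It also equals $S(\partial U'+2\partial R)$, which is holomorphic for $|w|>\rho/2$ and has polynomial growth. So it is a polynomial in $w$.

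For $\partial=\partial_\nu$ this gives $\partial_\nu R=1/S$. Hence $\partial_\nu\mu_\alpha$ is the constant term of $w^\alpha$ as a Laurent polynomial in $\sigma$.

For $\partial=\partial_{\gamma_\alpha}$, the differential $\partial Y\,dw$ has no residue at infinity. So $\int_{e_1}^w\partial Y\,dw$ is a finite sum $\sum_{n\geq1}c_n(\sigma^n-\sigma^{-n})$. As $Y(e_1)=0$, we obtain
$$
\partial_{\gamma_\alpha}I=w^\alpha+O(w^{-1})-\sum_{n\geq1}c_n(\sigma^n-\sigma^{-n}).
$$
Taking the constant term at $\sigma=\infty$ yields $\partial_{\gamma_\alpha}I=\partial_\nu\mu_\alpha=\partial_{\gamma_\alpha}\partial_\nu\mathcal F$. Thus $I-\partial_\nu\mathcal F$ is independent of $\gamma$, first for finitely supported $\gamma$ and then for all $\gamma$ by dominated convergence. At $\gamma=0$ we have $Y=-\sqrt{w^2-4\nu}$, and integration gives $I=\nu\log\nu-\nu$. \fd

\section{A closed formula in genus one}
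In this section $g=1$ and $\phi=dz$ is the normalized holomorphic differential. We collect the flat coordinates at $\infty^j$ in a polynomial and a linear functional:
$$
X_j(\xi)=s^j+\sum_{\alpha=1}^{\ell_j}x_\alpha(j)\xi^\alpha,\qquad
\langle f\rangle_j=\res_{\xi=0}\frac{f\,dX_j}{\xi^{\ell_j}}=\sum_{\alpha=1}^{\ell_j}\alpha\,x_\alpha(j)\,[\xi^{\ell_j-\alpha}]f .
$$
Here $[\xi^n]f$ is a Taylor coefficient. For a function of two variables, $\langle f(\xi,\xi')\rangle_{ij}$ means that $\langle\cdot\rangle_i$ acts on $\xi$ and $\langle\cdot\rangle_j$ on $\xi'$.

\begin{Thm}\label{genus1}
For every profile, the superpotential and the prepotential on $\Hu_1(n_0,\dots,n_m)$ are
\begin{align}
\lambda(z)&=u+\sum_{j=0}^m\big\langle\psi'(z-X_j)\big\rangle_j,\label{lambda1}\\
\F_\phi&\equiv\frac{\tau u^2}{4{\rm i}\pi}+u\sum_{j=0}^m\langle X_j\rangle_j+\frac12\sum_{i,j=0}^m\Big\langle\log\frac{\vartheta\big(X_i(\xi)-X_j(\xi')\big)}{(\xi-\xi')^{\delta_{ij}}}\Big\rangle_{ij}.\label{F1}
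\end{align}
\end{Thm}
\emph{Proof:} Let $Z_j(\xi)$ be the full series (\ref{zexp}). Put $v_j=\langle1\rangle_j=\ell_jx_{\ell_j}(j)$, so that $\sum_j v_j=0$. For holomorphic $f$ we have $\langle f\rangle_j=\res_{\infty^j}f\lambda\phi$, and this depends only on $f$ modulo $\xi^{\ell_j}$.

It follows that both sides of (\ref{lambda1}) are elliptic functions with the same principal parts. For $w$ in the fundamental domain, (\ref{psi}) shows that $\int_a\psi'(z-w)dz$ is constant and $\int_b\psi'(z-w)dz=\tpi\,w+{\rm const}$. The first fact proves (\ref{lambda1}), and the second gives
\begin{equation}\label{bper1}
\oint_b\lambda\phi=\tau u+\tpi\sum_j\langle X_j\rangle_j .
\end{equation}

Next, $\sum_Bd_BT^B\phi_B=\lambda\phi$, since both sides have the same principal parts and the same $a$-period. Thus (\ref{rejeb}) reads $2\F_\phi\equiv\sum_A\frac{d_A}{2-d_A}T^A\,\mathbf T_A(\lambda\phi)$, that is,
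\begin{equation}\label{step1}
2\F_\phi\equiv\frac u{\tpi}\oint_b\lambda\phi+\sum_{i=1}^mv_i\,\mathbf s^i(\lambda\phi)+\sum_{i=0}^m\sum_{\alpha=1}^{n_i}\frac{\ell_i(\ell_i-\alpha)}\alpha\,x_{\ell_i-\alpha}(i)\,x_{\ell_i+\alpha}(i).
\end{equation}
Let $L_{ij}$ be the logarithm in (\ref{F1}) with $Z$ in place of $X$, and put
$$
\Phi_i(\xi)=uZ_i(\xi)+\sum_j\langle L_{ij}(\xi,\cdot)\rangle_j .
$$
The branches of the logarithms affect only quadratic terms in what follows. By (\ref{lambda1}), $uz+\sum_j\langle\psi(z-Z_j)\rangle_j$ is a primitive of $\lambda\phi$. Near $\infty^i$ it equals $\langle\log(\xi-\cdot)\rangle_i+\Phi_i(\xi)$, where the first term contains only $\log\xi$ and negative powers of $\xi$. Since $\lambda\phi=\xi^{-\ell_i}dZ_i$, we get
$$
\mathbf s^i(\lambda\phi)=\Phi_i(0)-\Phi_0(0),\qquad\Phi_i(\xi)=\Phi_i(0)+\sum_{\alpha\geq1}\frac{\ell_i+\alpha}\alpha\,x_{\ell_i+\alpha}(i)\,\xi^\alpha .
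$$
So the last two sums in (\ref{step1}) add up to $\sum_i(\langle\Phi_i\rangle_i-K_i)$, where
$$
K_i=\sum_{\alpha=1}^{n_i}(\ell_i-\alpha)\,x_{\ell_i-\alpha}(i)\,x_{\ell_i+\alpha}(i).
$$
Together with (\ref{bper1}) this gives
\begin{equation}\label{step2}
2\F_\phi\equiv\frac{\tau u^2}{\tpi}+2u\sum_j\langle X_j\rangle_j+\sum_{i,j}\langle L_{ij}\rangle_{ij}-\sum_iK_i .
\end{equation}

It remains to replace $Z$ by $X$. This does not change the bracket of a holomorphic function of $Z_i(\xi)$ and $Z_j(\xi')$. Dropping the index $i$, we therefore need only show that
$$
J(Z)-J(X)=K,\qquad\text{where}\quad J(Z)=\Big\langle\log\frac{Z(\xi)-Z(\xi')}{\xi-\xi'}\Big\rangle .
$$
Put $f=Z-X=O(\xi^{\ell+1})$ and $Z_\theta=X+\theta f$. Use $y=Z_\theta(\xi)-s$ as a local coordinate, and let $\Lambda(y)$ be the principal part of $\xi^{-\ell}$ in this coordinate. Then
$$
\frac d{d\theta}J(Z_\theta)=\res_{y=0}\res_{y'=0}\Lambda(y)\Lambda(y')\frac{f(y)-f(y')}{y-y'}\,dy'dy=\res_{y=0}\Lambda^2f\,dy ,
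$$
as one checks on monomials. Since $\Lambda^2=\xi^{-2\ell}+O(\xi^{-\ell})$ and $f\,df=O(\xi^{2\ell+1})d\xi$, the last residue is $\res\xi^{-2\ell}f\,dX=K$. Integrating over $0\le\theta\le1$ turns (\ref{step2}) into (\ref{F1}). \fd

\begin{Remark}\rm
By (\ref{psi}), the term $i=j$ of (\ref{F1}) equals
$$
\frac12\Big\langle\log\frac{X_j(\xi)-X_j(\xi')}{\xi-\xi'}\Big\rangle_{jj}-\sum_{k=1}^{n_j}\frac{G_{2k}}{4k}\Big\langle\big(X_j(\xi)-X_j(\xi')\big)^{2k}\Big\rangle_{jj}.
$$
For $\Hu_1(2)$ this is $-\frac34x_2^4/x_1^2+\frac92x_1^2x_2^2G_2-\frac34x_1^6G_4$, in agreement with \cite[Corollary 4.1]{R24}.

For $\Hu_1(2,0)$, with $y=v_1$, we find the term $-\frac32x_2^2y/x_1$, whose coefficient is printed as $2$ in \cite[Corollary 4.3]{R24}. A direct computation confirms our value. Here $\lambda=x_1^3z^{-3}+3x_1x_2z^{-2}-yz^{-1}+O(1)$, so $\partial_{x_2}^2\partial_y\F_\phi=-\res_0(\partial_{x_2}\lambda)^2\,\partial_y\lambda\,dz/\lambda'=-3/x_1$.
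\end{Remark}

\section{The covering with given flat coordinates}
Fix one of the three basic cases and a genus $g=g_0+h$.

\subsection{The sum over trees}
Let $(C_0,\lambda_0)$ be a marked point of $\Hu_{g_0}(n_0,\dots,n_m)$, with flat coordinates $t$. Remove from $C_0$ the poles, and the cycles and paths of the marking. The Abelian integral $z$ identifies what is left with a domain $\Omega\subset\C$.

\begin{Def}
Pairs $(p_k,q_k)$, $1\le k\le h$, of points of $\Omega$ are admissible if
$$
\lambda_0(p_k)=\lambda_0(q_k),\qquad\lambda_0'(p_k)\neq\lambda_0'(q_k),
$$
and the $h$ numbers $\lambda_0(q_k)$ are distinct regular values of $\lambda_0$.
\end{Def}
Admissible pairs exist for every $h$, for instance near a critical point of $\lambda_0$. Put
$$
r_k=p_k-q_k,\qquad V_k(z)=\int_z^{z+r_k}\lambda_0\,dz,
$$
where we integrate along disjoint arcs in $\Omega$ from $q_k$ to $p_k$. Then $q_k$ is a nondegenerate critical point of $V_k$, so $q_k$ and $p_k$ are holomorphic functions of $(t,r_k)$. From now on $(t,r)$ varies in a small neighbourhood of its initial value.

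Define $y_k(w)$ by $V_k(y_k(w))=V_k(q_k)-w^2/2$. Explicitly, by Lagrange inversion,
\begin{equation}\label{morse}
y_k(w)=q_k+\sum_{n\geq1}\frac{w^n}n\,[v^{n-1}]\Big(\frac{2V_k(q_k)-2V_k(q_k+v)}{v^2}\Big)^{-n/2}.
\end{equation}
With $v=y_k(w)-y_l(w')$, put
\begin{equation}\label{H}
H_{kl}(w,w')=\log\frac{\vartheta(v)\,\vartheta(v+r_k-r_l)}{\vartheta(v+r_k)\,\vartheta(v-r_l)\,(w-w')^{2\delta_{kl}}}=\sum_{\alpha,\beta\geq0}H_{kl}^{\alpha\beta}\,w^\alpha w'^\beta .
\end{equation}
These functions are holomorphic at the origin. As $\vartheta$ is odd, we can choose the branches so that $H_{kl}^{\alpha\beta}=H_{lk}^{\beta\alpha}$. Finally, define
\begin{equation}\label{tree}
\T=\sum_{n\geq2}\frac1{n!}\sum_\Gamma\sum_{(k_i),(\alpha_{ij})}\ \prod_{\{i,j\}\in\Gamma}H_{k_ik_j}^{\alpha_{ij}\alpha_{ji}}\ \prod_{i=1}^nM_{\nu_{k_i}}\big(\alpha_{ij}:\ j\text{ adjacent to }i\big).
\end{equation}
Here $\Gamma$ runs over the trees with vertex set $\{1,\dots,n\}$. Each vertex $i$ has a colour $k_i\in\{1,\dots,h\}$, and each edge $\{i,j\}$ carries two integers $\alpha_{ij},\alpha_{ji}\geq0$.

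By (\ref{Mnu}), a nonzero term has degree $2+\frac12\sum\alpha_{ij}\geq n$ in $\nu=(\nu_1,\dots,\nu_h)$. So each coefficient of $\T$ is a finite sum. The sum of the $\alpha_{ij}$ at a vertex $i$ is even, so the choice of square root in (\ref{morse}) does not matter.

Fix $\rho>0$ so small that the $H_{kl}$ are holomorphic, and the $y_k$ univalent, for $|w|,|w'|\le2\rho$. We also require the discs $y_k(\{|w|\le2\rho\})$ and their translates by $r_k$ to be pairwise disjoint, to lie in $\Omega$, and to contain no critical point of $\lambda_0$. Write $\|\nu\|=\max_k|\nu_k|$.

\begin{Lemma}\label{conv}
For small $\|\nu\|$ the series $\T$ converges absolutely, uniformly in $(t,r)$. There are sequences $\gamma_k=(\gamma_{k,\alpha})_{\alpha\ge0}$, holomorphic in $(t,r,\nu)$, which satisfy the hypotheses of Lemma \ref{onecut} with $\delta=O(\|\nu\|)$, and
\begin{equation}\label{fixed}
\gamma_{k,\alpha}=\sum_{l,\beta}H_{kl}^{\alpha\beta}\mu_\beta(\nu_l,\gamma_l),\qquad\partial_{\nu_k}\T=(\partial_\nu\mathcal F)(\nu_k,\gamma_k).
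\end{equation}
\end{Lemma}
\emph{Proof:} Let $\gamma_{k,\alpha}$ be the exponential generating series of the branches that can be attached to a vertex of colour $k$ through a half-edge labelled $\alpha$. Decomposing a branch at its first vertex gives the first identity of formal series. The operator $\partial_{\nu_k}$ marks a vertex of colour $k$ and differentiates its weight. Decomposing the tree at that vertex gives the second identity.

Cauchy's inequalities give $|H_{kl}^{\alpha\beta}|\le c\,(2\rho)^{-\alpha-\beta}$ for some $c$. Put $\delta=(1+4hc)\|\nu\|$ and assume $\delta<\delta_0\rho^2$. Replace all $H_{kl}^{\alpha\beta}$ and $\nu_k$ by their moduli, and iterate the first equation of (\ref{fixed}) starting from $\gamma=0$. The iterates are the sums over branches of bounded height. If one iterate satisfies $\alpha\gamma_{k,\alpha}\le\delta\rho^{-\alpha}$, then $\mu_\beta\le2\|\nu\|\rho^\beta$ by Lemma \ref{onecut}. The next iterate then satisfies
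$$
\gamma_{k,\alpha}\le4hc\,\|\nu\|\,(2\rho)^{-\alpha},
$$
which implies $\alpha\gamma_{k,\alpha}\le\delta\rho^{-\alpha}$ again. By monotone convergence, the series $\gamma_{k,\alpha}$ converge absolutely and obey these bounds. Marking an edge shows that $\T$ is dominated by $\sum|H_{kl}^{\alpha\beta}|\,4\|\nu\|^2\rho^{\alpha+\beta}<\infty$. \fd

\subsection{Attaching the handles}
Let $U_k,R_k,Y_k$ be the functions of Lemma \ref{onecut} for $(\nu_k,\gamma_k)$. Put
$$
D_k=y_k(\{|w|<3\rho/4\}),\qquad D_k'=y_k(\{|w|\le\rho/2\}),
$$
and let $C_0'$ be $C_0$ without the discs $D_k'$ and $D_k'+r_k$. On $C_0'$ define the meromorphic function
\begin{equation}\label{lambdag}
\lambda(z)=\lambda_0(z)+\sum_{l=1}^h\frac1{\tpi}\oint_{|w'|=\rho/3}\Big(\psi'\big(z-y_l(w')-r_l\big)-\psi'\big(z-y_l(w')\big)\Big)R_l(w')\,dw' .
\end{equation}
It is holomorphic in the parameters $(t,r,\nu)$ and equals $\lambda_0$ at $\nu=0$.

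\begin{Prop}\label{glue}
Let the $\nu_k$ be small and nonzero.
\begin{description}
\item[i)] The pair $(C_0',\lambda)$ extends to a marked covering $(C,\lambda)\in\Hu_g(n_0,\dots,n_m)$. On it, $dz$ is the primary differential of the chosen case and does not vanish at any $P_i$. The flat coordinates of this covering are $(t,r,\nu)$.
\item[ii)] Up to a linear form in $\nu$ with constant coefficients,
$$
\oint_{b_k}\lambda\,dz=V_k(q_k)+\nu_k\log\nu_k+\partial_{\nu_k}\T,\qquad1\le k\le h .
$$
\item[iii)] As $\nu\to0$, the components of $\mathbf c$ in the directions $(t,r)$ tend to those of the tensor $\mathbf c$ of $\Hu_{g_0}$, pulled back by $(t,r)\mapsto t$.
\end{description}
\end{Prop}
\emph{Proof:} \textbf{The surface.} Let $z=y_k(w)\in D_k\setminus D_k'$. Integrate (\ref{lambdag}) and use (\ref{H}) and the first identity in (\ref{fixed}). Modulo $\tpi\sum_l\nu_l\Z$, we obtain
\begin{equation}\label{shift}
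\int_z^{z+r_k}\lambda\,dz=V_k(q_k)+U_k(w)+2\nu_k\log w-2\sum_{\alpha\geq1}\frac{\mu_\alpha(\nu_k,\gamma_k)}{\alpha w^\alpha}.
\end{equation}
Differentiation gives
\begin{equation}\label{diff}
\big(\lambda(z+r_k)-\lambda(z)\big)dz=Y_k(w)\,dw .
\end{equation}
By Lemma \ref{onecut}, the function $(\lambda(z+r_k)-\lambda(z))^2$ extends holomorphically to $D_k$, and has two simple zeros there when $\nu_k\neq0$. The sum $\lambda(z+r_k)+\lambda(z)$ also extends to $D_k$, because the two terms containing $\psi'(z-y_k(w'))$ cancel. Hence
$$
\mathcal P_k(z,\Lambda)=\big(\Lambda-\lambda(z)\big)\big(\Lambda-\lambda(z+r_k)\big)
$$
extends to $D_k\times\C$, holomorphically in all variables and parameters.

For $\nu_k\ne0$ the curve $\mathcal A_k=\{\mathcal P_k=0\}$ is nonsingular. It is a double cover of $D_k$ with two branch points, hence an annulus. Over $D_k\setminus D_k'$ it consists of the graphs of $\lambda(z)$ and $\lambda(z+r_k)$. Glue the first graph to $C_0'$ by the map $z$, and the second by the map $z+r_k$. Doing this for all $k$ produces a compact surface $C$ of genus $g_0+h$. The function $\lambda$ extends to $C$ as $\Lambda$. The differential $dz$ extends too, and neither acquires new poles.

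\textbf{Flat coordinates.} Keep the marking of $C_0$. For $k\le h$, let $a_k$ be the positively oriented boundary of $D_k+r_k$. Let $b_k$ start at the point of $\mathcal A_k$ over $y_k(e_1)$, leave through the first graph, follow the chosen arc towards $p_k$, and return through the second graph. This completes the canonical basis, and
$$
\oint_{a_k}dz=0,\qquad\oint_{b_k}dz=r_k,\qquad\oint_{a_k}\lambda\,dz=\tpi\,\nu_k .
$$
In the elliptic case $\tau$ is unchanged. So is $u$, since $\int_{a_g}\psi'(z-y)dz$ does not depend on $y\in\Omega$.

In all three cases $(\lambda-\lambda_0)dz$ is holomorphic at each $\infty^j$. Put $\lambda_\theta=\lambda_0+\theta(\lambda-\lambda_0)$, and regard $z$ as a function of $\theta$ and $\xi=\lambda_\theta^{-1/\ell_j}$. Then $-\partial_\theta z\,d\lambda_\theta=(\lambda-\lambda_0)dz$, so $\partial_\theta z=O(\xi^{\ell_j+1})$. Thus the expansions (\ref{zexp}) for $\lambda$ and $\lambda_0$ agree up to and including the order $\xi^{\ell_j}$. Hence $dz$ is the required primary differential, and the coordinates $t$ are unchanged.

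\textbf{Periods.} By (\ref{diff}) and the definition of $b_k$,
$$
\oint_{b_k}\lambda\,dz=\int_z^{z+r_k}\lambda\,dz-\int_{e_1}^wY_k\,dw .
$$
Assertion ii) now follows from (\ref{shift}), (\ref{I}) and the second identity in (\ref{fixed}).

\textbf{Critical points.} Each critical point of $\lambda_0$ deforms to a simple critical point of $\lambda$, holomorphically in $(t,r,\nu)$. The contributions of these points to $\mathbf c$ in (\ref{tensors}) have the limit stated in iii).

It remains to examine $\mathcal A_k$. At $\nu=0$ the equation $\mathcal P_k=0$ has two roots $z(\Lambda)$ near $q_k$. By admissibility, their difference has a simple zero at $\Lambda=\lambda_0(q_k)$. Two applications of the Weierstrass preparation theorem give, near this point,
$$
\mathcal P_k=\text{unit}\cdot\big((z-z_0(\Lambda))^2-\Delta(\Lambda)\big),\qquad\Delta(\Lambda)=\text{unit}\cdot\big((\Lambda-\Lambda_0)^2-\Theta\big).
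$$
Here $\Lambda_0$ and $\Theta$ are holomorphic in $(t,r,\nu)$, with $\Lambda_0=\lambda_0(q_k)$ and $\Theta=0$ at $\nu=0$.

If $\Theta=0$, then $\mathcal A_k$ is singular, so $\nu_k=0$. Therefore $\Theta=\nu_k^n\cdot\text{unit}$ for some $n\geq1$. It follows that $\lambda$ has two simple critical points $P_\pm$ on $\mathcal A_k$, with distinct values $\lambda_\pm=\Lambda_0\pm\sqrt\Theta$. The derivatives of $\lambda_\pm$ with respect to $(t,r)$ stay bounded as $\nu\to0$. Moreover $dz(P_\pm)^2=\Delta'(\lambda_\pm)$ is nonzero and tends to $0$. So these points contribute nothing to the limit in iii).

We have found $N$ simple critical points with distinct values, and by the Riemann-Hurwitz formula there are no others. This completes the proof of i) and iii). \fd

\section{The WDVV prepotential in arbitrary genus}
\subsection{The main result}
\begin{Thm}\label{main}
Let $\phi$ be a normalized holomorphic differential, a primary differential of the third kind, or a primary differential with a single double pole. Let $g=g_0+h$ with $h\geq0$, and let the profile $(n_0,\dots,n_m)$ be arbitrary. Choose a marked covering $(C_0,\lambda_0)$ of genus $g_0$ and $h$ admissible pairs $(p_k,q_k)$. Denote by $\F_0(t)$ the prepotential in genus $g_0$.

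Then, for small nonzero $\nu_k$, the superpotential (\ref{lambdag}) parametrizes an open set of marked coverings in $\Hu_g(n_0,\dots,n_m)$ by their flat coordinates $(t,r,\nu)$, and
\begin{equation}\label{Fg}
\F_\phi\equiv\F_0(t)+\sum_{k=1}^h\Big(\nu_k\int_{q_k}^{p_k}\lambda_0\,dz+\frac12\nu_k^2\log\nu_k\Big)+\T(t,r,\nu),
\end{equation}
where $\T$ is the convergent series (\ref{tree}). For the holomorphic differential, $h=g-1$, and $\lambda_0$ and $\F_0$ are given by (\ref{lambda1}) and (\ref{F1}).
\end{Thm}
\emph{Proof:} The first assertion is Proposition \ref{glue} i). Let $G$ be the difference of the two sides of (\ref{Fg}). By Lemma \ref{gradient} and Proposition \ref{glue} ii), each $\partial_{\nu_k}G$ is affine. So the third derivatives of $G$ that involve some $\nu_k$ vanish, and the others do not depend on $\nu$.

We compute the latter by letting $\nu\to0$. The $(t,r)$-derivatives of the terms following $\F_0$ in (\ref{Fg}) are holomorphic and vanish at $\nu=0$. By Proposition \ref{glue} iii), the third $(t,r)$-derivatives of $\F_\phi$ tend to those of $\F_0$. Hence all third derivatives of $G$ vanish. \fd

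Since $M_\nu(0)=M_\nu(1,1)=\nu$ and $M_\nu(2)=\nu^2$, the series begins with
\begin{equation}\label{first}
\T=\frac12\sum_{k,l}H_{kl}^{00}\nu_k\nu_l+\sum_{k,l}H_{kl}^{20}\nu_k^2\nu_l+\frac12\sum_k\nu_k\Big(\sum_lH_{kl}^{10}\nu_l\Big)^2+O(\|\nu\|^4).
\end{equation}

\subsection{An example in genus two}
Consider the five-dimensional space $\Hu_2(1)$ with the holomorphic differential. Here $\lambda_0=u+x^2(\wp(z)+G_2)$ and $p=-q=r/2$. The identity $\wp'''=12\wp\wp'$ gives
$$
V(q+v)=ur-2x^2\psi'(r/2)+x^2\wp'(r/2)\big(v^2+\wp(r/2)v^4+\cdots\big).
$$
Put $\varepsilon^{-2}=-2x^2\wp'(r/2)$. Then $y(w)=q+\varepsilon w-\frac12\wp(r/2)\varepsilon^3w^3+\cdots$, and
$$
H=\log\frac{-\varepsilon^2}{\vartheta(r)^2}+\varepsilon^2\Big(\wp(r)(w-w')^2-\wp(r/2)(w^2+ww'+w'^2)\Big)+\cdots .
$$
By (\ref{Fg}) and (\ref{first}),
\begin{align*}
\F_\phi\equiv{}&\frac{\tau u^2}{4{\rm i}\pi}+u(x^2+r\nu)+\frac{x^4}2G_2-2x^2\nu\,\frac{\theta_1'(r/2)}{\theta_1(r/2)}\\
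&+\frac{\nu^2}2\log\frac\nu{x^2\wp'(r/2)\vartheta(r)^2}+\frac{\wp(r/2)-\wp(r)}{2\wp'(r/2)}\,\frac{\nu^3}{x^2}+O(\nu^4).
\end{align*}

\subsection{The other primary differentials}
We combine Theorem \ref{main} with Dubrovin's Legendre-type transformation \cite{Dub} and with formula (\ref{rejeb}). Let $F$ be the right side of (\ref{Fg}), and let $T^\kappa$ be one of the coordinates $t$. The primary differential $\phi_\kappa$ has degree $\tilde d=1-d_\kappa$. In the elliptic case, every primary differential in genus $g\geq1$ has this form, up to a constant factor and a renumbering of the handles. This includes the multivalued ones. Put
$$
\tilde T^A=\sum_B\eta^{AB}\partial_B\partial_\kappa F,\qquad
\hat F=\frac1{2(1+\tilde d)}\sum_{A,B}\frac{E(\tilde T^A)E(\tilde T^B)}{2+\tilde d-d_A}\,\partial_A\partial_BF-\frac12\sum_{k=1}^h\tilde\nu_k^2\log\tilde\nu_k,
$$
where we write $\tilde T=(\tilde t,\tilde r,\tilde\nu)$.

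Take $(C_0,\lambda_0)$ in the domain of the Frobenius structure defined by $\phi_\kappa$, so that $\partial_\kappa\lambda_i\ne0$ for all critical values $\lambda_i$ of $\lambda_0$. Take admissible pairs with $\chi_k:=\partial_\kappa\big(\lambda_0(p_k)\big)\ne0$. This holds for pairs close to a critical point $P_i$, because then $\chi_k\to\partial_\kappa\lambda_i$ as $r_k\to0$.

\begin{Cor}\label{others}
The functions $\tilde T^A$ are flat coordinates for $\phi_\kappa$, and they form a holomorphic coordinate system near $\nu=0$. With $\mathcal D_k=\partial/\partial\tilde\nu_k$, we have the convergent expansion
$$
\F_{\phi_\kappa}\equiv\frac12\sum_{k=1}^h\tilde\nu_k^2\log\tilde\nu_k+\sum_{\mathbf n\in\Z_{\geq0}^h}\frac{\tilde\nu^{\mathbf n}}{\mathbf n!}\,\big(\mathcal D^{\mathbf n}\hat F\big)\Big|_{\nu=0}.
$$
Each coefficient is a function of $(t,r)$, obtained from finitely many terms of (\ref{Fg}) by differentiation and elementary operations. It depends on $(\tilde t,\tilde r)$ through the equations $\tilde t^A=\sum_B\eta^{AB}\partial_B\partial_\kappa\F_0$ and $\tilde r_k=\partial_\kappa\big(V_k(q_k)\big)$.
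\end{Cor}
\emph{Proof:} By (\ref{hessian}), $\tilde T^A=\mathbf T^A(\phi_\kappa)+{\rm const}$. By (\ref{hessian}) and (\ref{rejeb}), $\F_{\phi_\kappa}\equiv\hat F+\frac12\sum_k\tilde\nu_k^2\log\tilde\nu_k$.

The function $\partial_\kappa F$ is holomorphic at $\nu=0$, where $\tilde t$ and $\tilde r$ take the stated values. Every term of $F$ that depends on $r_k$ is divisible by $\nu_k$, and $\partial_{r_k}\big(V_k(q_k)\big)=\lambda_0(p_k)$. Hence $\tilde\nu_k=\nu_k(\chi_k+O(\|\nu\|))$. The matrix $\partial\tilde t/\partial t$ at $\nu=0$ is that of multiplication by $\partial_\kappa$ in genus $g_0$, with eigenvalues $\partial_\kappa\lambda_i$. So the Jacobian determinant of $T\mapsto\tilde T$ at $\nu=0$ is $\prod_i\partial_\kappa\lambda_i\prod_k\chi_k^2\neq0$.

Since $E$ is tangent to $\{\nu_k=0\}$, we have $E(\tilde\nu_k)=(1+\tilde d)\tilde\nu_k$. The only singular terms of the Hessian of $F$ are the $\log\nu_k$ in $\partial_{\nu_k}^2F$. In $\hat F$ they combine with the last sum into $\frac12\sum_k\tilde\nu_k^2\log(\nu_k/\tilde\nu_k)$, which is holomorphic. Thus $\hat F$ is holomorphic, and the expansion is its Taylor series. \fd

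\section{The prepotential is not D-finite}\label{sec-nogo}
A function of one variable is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. This class is closed under sums, products and derivatives, and it contains the algebraic functions and their logarithms. The genus one prepotential (\ref{F1}) is therefore D-finite in each flat coordinate of positive degree. This fails as soon as a handle is added.

\begin{Thm}\label{nogo}
In Theorem \ref{main}, let $h\geq1$, and let $p_1,q_1$ be sufficiently close to a critical point of $\lambda_0$. Then $\F_\phi$ is not D-finite in $\nu_1$, provided $(t,r,\nu_2,\dots,\nu_h)$ lies outside a countable union of proper analytic subsets. In particular, this applies to the holomorphic differential for every $g\geq2$ and every profile.
\end{Thm}
\emph{Proof:} \textbf{A model case.} Take the rational case with $\lambda_0=z^2$, $h=1$ and $2r^3=1$. Then
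$$
H=H_*:=-\log\big(1+(w-w')^2\big).
$$
Let $\T_*(\nu)$ be the corresponding series. We show that $\T_*'''$ is not D-finite.

Put $\mathfrak d=\tpi\,\partial_\tau$, $A_1=\mathfrak dG_2$ and $A_2=\mathfrak dA_1$. Ramanujan's equations give
$$
A_1=5G_4-G_2^2,\qquad A_2=70G_6-30G_2G_4+2G_2^3,\qquad\mathfrak dA_2=18A_1^2-12G_2A_2 .
$$
Since $G_2,G_4,G_6$ are algebraically independent \cite{Zag}, so are $G_2,A_1,A_2$.

The surface of Proposition \ref{glue} is a torus $\C/(\Z+\tau\Z)$. Let $v$ be its coordinate, with the pole at $v=0$, and let $\psi$ now refer to this torus. The poles and periods of $dz$ and $\lambda$ force
$$
z=c\,\psi'(v)+c_1,\qquad\lambda=c^2\wp(v)+c_2,\qquad c=-\frac r{\tpi}.
$$
By (\ref{lambdag}), $\lambda=z^2+\nu rz^{-2}+O(z^{-3})$. By (\ref{psi}), $\wp=\psi'^2+2G_2+A_1\psi'^{-2}+O(\psi'^{-4})$. Comparing the two, we find $c_1=0$ and $\nu r=c^4A_1$. On the other hand, (\ref{hessian}) and (\ref{Fg}) give
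$$
\nu^{-1}+\T_*'''=\tpi\,\frac{d\tau}{d\nu},
$$
which is a nonzero constant multiple of $1/A_2$.

If $\T_*'''$ were D-finite, we would therefore have a relation
$$
\sum_{j=0}^nQ_j(A_1)\,\big(A_2^{-1}\mathfrak d\big)^j\big(A_2^{-1}\big)=0
$$
in the field $\C(G_2,A_1,A_2)$, with polynomials $Q_j$ and $Q_n\neq0$. Now $\mathfrak dA_2=18A_1^2$ modulo $A_2$. By induction, $(A_2^{-1}\mathfrak d)^j(A_2^{-1})$ has a pole of order exactly $2j+1$ along $A_2=0$. So the term $j=n$ cannot cancel, which is a contradiction.

\textbf{Reduction to the model.} Put $f=\partial_{\nu_1}^3\T$. If $\F_\phi$ is D-finite in $\nu_1$, then for some $n$ the power series $\nu_1^i\partial_{\nu_1}^jf$, $0\le i,j\le n$, are linearly dependent. For fixed $n$, this means that the maximal minors of their matrix of coefficients vanish. That is an analytic condition on the other variables. If the theorem fails, the condition holds identically for some $n$.

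Set $\nu_2=\dots=\nu_h=0$, which leaves the series for $h=1$, and drop the index. The point $q$ solves $(\lambda_0(q+r)-\lambda_0(q))/r=0$, so it is holomorphic in $r$ near $r=0$, where it is the critical point. By analytic continuation, the minors vanish for all small $r\neq0$.

Let $r\to0$ and put $\varepsilon^2=r^2V''(q)$. Here $V''(q)/r$ has a nonzero limit, and $V'''=O(r)$ near $q$. Hence
$$
\varepsilon^{-2}\big(V(q+rv)-V(q)\big)\to v^2/2,\qquad r^{-1}\big(y(\varepsilon w)-q\big)\to\pm{\rm i}w .
$$
Since $\vartheta(v)=v+O(v^3)$, formula (\ref{H}) gives $H(\varepsilon w,\varepsilon w')-H^{00}\to H_*(w,w')$ near the origin.

For $k\geq3$, the coefficient of $\nu^k$ in $\T$ is a polynomial in the $H^{\alpha\beta}$ with $(\alpha,\beta)\ne(0,0)$. It is homogeneous of weight $2k-4$ when $H^{\alpha\beta}$ has weight $\alpha+\beta$. So $\varepsilon^2f(\varepsilon^2\nu)\to\T_*'''(\nu)$ coefficientwise. The vanishing of the minors survives both the rescaling and the limit. Thus $\T_*'''$ is D-finite, contrary to the model case. \fd

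\end{document}
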